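\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the Ozawa--Rieffel theorem by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozawa and Rieffel proved that a filtered $C^*$-algebra satisfying a
Haagerup-type condition is a compact quantum metric space. We give a
self-contained proof in about a page. It replaces their Fourier
multiplier and band decomposition by the fact that a nonnegative
Lipschitz function on the circle cannot have a high peak and a small
mean. The proof needs only the diagonal case of the Haagerup-type
condition, which is a strictly weaker hypothesis.
\end{abstract}

\maketitle

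\section{The theorem}

We use the setting of \cite{OR}. Let $A=\bigcup_{n\ge0}A_n$ be a unital
complex $*$-algebra, where $\mathbb C1=A_0\subseteq A_1\subseteq\cdots$
are finite-dimensional subspaces with $A_n^*=A_n$ and
$A_mA_n\subseteq A_{m+n}$. Let $\sigma$ be a faithful state on $A$, not
necessarily tracial, and let $H$ be the completion of $A$ for the inner
product $\ip ab=\sigma(b^*a)$, with norm $\|\cdot\|_2$. Left
multiplication by each $a\in A$ is assumed to be bounded on $H$, and
$\|a\|$ denotes its operator norm.

Let $P_n$ be the orthogonal projection onto $A_n\ominus A_{n-1}$, where
$A_{-1}=0$. For $a\in A$ write $a_n=P_n(a)$, so that $a=\sum_n a_n$ is a
finite sum and $a_0=\sigma(a)1$. Let $S(A)$ be the state space of the
$C^*$-completion of $A$. Its weak-$*$ topology is that of pointwise
convergence on $A$. Following Connes \cite{Co1} and Voiculescu \cite{Vo},
put
\[
D=\sum_n nP_n,\qquad L(a)=\|[D,a]\|,\qquad
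\rho(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:a\in A,\ L(a)\le1\}
\]
for $\mu,\nu\in S(A)$. One calls $L$ a \emph{Lip-norm}, and $(A,L)$ a
\emph{compact quantum metric space}, if $\rho$ induces the weak-$*$
topology.

The Main Theorem of Ozawa and Rieffel \cite[Main Theorem 1.2]{OR} says
that $L$ is a Lip-norm if there is a constant $C$ such that
\begin{equation}\tag{H}\label{H}
\|P_ma_kP_n\|\le C\|a_k\|_2\qquad(a\in A;\ k,m,n\ge0).
\end{equation}
We prove it using only the case $m=n$.

\begin{theorem}\label{main}
Suppose that there is a constant $C$ such that
\begin{equation}\tag{H$_0$}\label{H0}
\|P_na_kP_n\|\le C\|a_k\|_2\qquad(a\in A;\ k,n\ge0).
\end{equation}
Then $\rho$ is finite and induces the weak-$*$ topology on $S(A)$.
\end{theorem}

\subsection*{Earlier proofs}
The simplest earlier proof that I know is the original one
\cite[\S\S1--3]{OR}, which grew out of an argument of Pisier for free
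groups. It has four steps.
\begin{enumerate}
\item The operator $\sum_{|m-n|>N}P_maP_n$ is shown to be small, by
writing it as a strong-operator integral of $e^{itD}[D,a]e^{-itD}$
against the inverse Fourier transform of a truncation of $1/j$.
\item The remaining band, which in general is not in $A$, is cut into
$2N+1$ diagonals, and each is estimated by \eqref{H}.
\item The band is split again according to degree, at a second cutoff
depending on $N$. This gives a three-term decomposition of $a$, from
which total boundedness follows.
\item Rieffel's criterion \cite[Theorem 1.8]{Ri} is applied.
\end{enumerate}
Later applications, such as those to free graph algebras \cite{AHP} and
to $q$-Gaussians \cite{JL}, verify \eqref{H} and quote the theorem.
Austad \cite{Au} recently treated real-valued, weakly geodesic
hyperbolic length functions on hyperbolic groups. His proof keeps a
smooth version of the off-diagonal cutoff, and also uses weak
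amenability.

\subsection*{What is new}
We do not approximate $a$ by band operators. Instead we show that an
element with $\|a\|=1$ and bounded $L(a)$ cannot be small in $H$
(Lemma~\ref{key}). The new step is to pass to the positive element
$a^*a$, after which this follows from the area of a triangle under the
graph of a nonnegative trigonometric polynomial. No multiplier,
operator-valued integral or band decomposition is needed, and
compactness has to be checked only in the Hilbert norm, where it is
immediate.

Two ingredients are retained from \cite{OR}: the use of the rotations
$e^{itD}$, and inequality \eqref{sob} below with its Cauchy--Schwarz
consequence. The last paragraph of the proof is the easy half of
Rieffel's criterion, written out.

Section~\ref{proof} is the entire proof, and it quotes no result from
the literature. The later sections are supplements. They verify
\eqref{H0} for hyperbolic groups, record an explicit inequality given by
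the proof, and show that \eqref{H0} is strictly weaker than \eqref{H}.

\section{The proof}\label{proof}

We first record the elementary properties of $L$. The operator $D$ maps
$A$ into $A$ and is symmetric there. If $a\in A_p$, then $a$ and $a^*$
map $A_n$ into $A_{n+p}$, so for $\xi,\eta\in A$ we have
$\ip{[D,a]\xi}{\eta}=\sum_{|m-n|\le p}(m-n)\ip{a\xi_n}{\eta_m}$.
Hence $L(a)\le p(2p+1)\|a\|<\infty$ by Cauchy--Schwarz. Symmetry of $D$
gives $L(a^*)=L(a)$, so $L(a^*a)\le2\|a\|L(a)$ by the Leibniz rule.
Finally, $D1=0$ gives
\begin{equation}\label{sob}
\sum_k k^2\|a_k\|_2^2=\|[D,a]1\|_2^2\le L(a)^2 .
\end{equation}

\begin{lemma}\label{key}
Assume \eqref{H0}. For every $\lambda\ge1$ there is $\delta>0$ such that
every $a\in A$ with $\|a\|=1$ and $L(a)\le\lambda$ satisfies
$\|a\|_2\ge\delta$.
\end{lemma}

\begin{proof}
Put $b=a^*a$, so that $\|b\|_2\le\|a\|_2$ and $L(b)\le2\lambda$. Choose
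$\xi\in A$ with $\|\xi\|_2=1$ and $\|a\xi\|_2^2\ge\frac12$. Consider the
unit vectors $\xi(t)=\sum_ne^{int}\xi_n$ and the trigonometric
polynomial
\[
f(t)=\ip{b\,\xi(t)}{\xi(t)}=\|a\,\xi(t)\|_2^2\ \ge0 .
\]
Since $\xi'(t)=iD\xi(t)$, we have
$|f'(t)|=|\ip{[D,b]\xi(t)}{\xi(t)}|\le2\lambda$. Hence
$f(t)\ge\max(0,\frac12-2\lambda|t|)$. The triangle under this last
function has area $1/(8\lambda)$ and its base lies in $[-\pi,\pi]$.
Therefore
\[
\frac1{16\pi\lambda}\le\frac1{2\pi}\int_{-\pi}^{\pi}f(t)\,dt
=\sum_n\ip{b\,\xi_n}{\xi_n}\le C\sum_k\|b_k\|_2 ,
\]
where the last step uses \eqref{H0} and $\sum_n\|\xi_n\|_2^2=1$. For any
integer $K\ge1$, Cauchy--Schwarz and \eqref{sob} give
\[
\sum_k\|b_k\|_2
\le\sqrt{K+1}\,\|b\|_2+\Big(\sum_{k>K}k^{-2}\Big)^{1/2}L(b)
\le\sqrt{K+1}\,\|a\|_2+\frac{2\lambda}{\sqrt K}.
\]
Choose $K$ so that $2C\lambda/\sqrt K\le1/(32\pi\lambda)$. Then
$\|a\|_2\ge\delta:=(32\pi C\lambda\sqrt{K+1})^{-1}$.
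\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E=\{a\in A:\sigma(a)=0,\ L(a)\le1\}$. By \eqref{sob}, every
$a\in E$ satisfies $\|a\|_2\le1$ and $\|\sum_{k>K}a_k\|_2\le1/K$ for all
$K\ge1$. Since each $A_K$ is finite-dimensional, $E$ is totally bounded
for $\|\cdot\|_2$.

Given $0<\e\le1$, take $\delta$ from Lemma~\ref{key} with
$\lambda=2/\e$. Choose a finite set $F\subseteq E$ such that for each
$a\in E$ there is $a'\in F$ with $\|a-a'\|_2<\delta\e$. Then
$\|a-a'\|<\e$, since otherwise $(a-a')/\|a-a'\|$ would contradict the
lemma.

Subtracting $\sigma(a)1$ from $a$ changes neither $L(a)$ nor
$\mu(a)-\nu(a)$. So for all states $\mu,\nu$,
\[
\rho(\mu,\nu)=\sup_{a\in E}|\mu(a)-\nu(a)|
\le2\e+\max_{a'\in F}|\mu(a')-\nu(a')| .
\]
Thus $\rho$ is finite, and weak-$*$ convergence implies
$\rho$-convergence. The converse holds because
$|\mu(a)-\nu(a)|\le(1+L(a))\,\rho(\mu,\nu)$ for every $a\in A$.
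\end{proof}

\section{Hyperbolic groups}

For completeness we derive the principal application,
\cite[Corollary 4.4]{OR}. The geometric idea in this section is the
standard one behind Haagerup's inequality; see \cite[Lemma 1.3]{Ha},
\cite[p.~241]{Co2} and \cite[Proposition 4.3]{OR}. Since we need only
$m=n$, it suffices to cut each word in the middle.

Let $G$ be a group with the word length $|\cdot|$ of a finite symmetric
generating set. Put $d(x,y)=|x^{-1}y|$ and $S_k=\{g:|g|=k\}$. The group
is \emph{hyperbolic} if there is $\Delta\ge0$ such that
\begin{equation}\label{four}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+\Delta
\end{equation}
for all $x,y,z,w\in G$. Take $A=\mathbb C[G]$ with its canonical trace,
and let $A_n$ be spanned by the elements of length at most $n$. Then
$H=\ell^2(G)$, the completion of $A$ is $C_r^*(G)$, and $D$ is
multiplication by the word length.

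\begin{proposition}
If $G$ is hyperbolic, then \eqref{H0} holds with
$C=\#\{g:|g|\le2\Delta+1\}$. Hence $\rho$ induces the weak-$*$ topology
on the state space of $C_r^*(G)$.
\end{proposition}

\begin{proof}
By Cauchy--Schwarz it suffices to show that
$\sum_{g\in S_k}|\ip{g\xi}{\eta}|^2\le C^2\|\xi\|_2^2\|\eta\|_2^2$
for $\xi,\eta$ supported on $S_n$. Put $p=\lfloor k/2\rfloor$,
$q=\lceil k/2\rceil$ and $r=n-p+\Delta$. For each $g\in S_k$ fix a
factorization $g=uv^{-1}$ with $u\in S_p$ and $v\in S_q$. Then
\[
\ip{g\xi}{\eta}=\sum_{w\in G}\xi(vw)\,\overline{\eta(uw)} .
\]
In a nonzero term $|uw|=|vw|=n$. Applying \eqref{four} to
$(u^{-1},v^{-1},e,w)$ then gives $k+|w|\le n+q+\Delta$, that is,
$|w|\le r$. Distinct elements $g$ have distinct pairs $(u,v)$, so
Cauchy--Schwarz yields
\[
\sum_{g\in S_k}|\ip{g\xi}{\eta}|^2\le
\Big(\sum_{v\in S_q}\ \sum_{x:\,d(v,x)\le r}|\xi(x)|^2\Big)
\Big(\sum_{u\in S_p}\ \sum_{x:\,d(u,x)\le r}|\eta(x)|^2\Big).
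\]
Each $x\in S_n$ is counted at most $C$ times in each factor. Indeed, if
$y,y'$ have length at most $q$ and lie within distance $r$ of $x$, then
\eqref{four} applied to $(e,x,y,y')$ gives $n+d(y,y')\le q+r+\Delta$, so
$d(y,y')\le2\Delta+1$.
\end{proof}

Theorem~\ref{main} also applies to every other algebra for which
\eqref{H} is known. This includes the reduced free products of
\cite[Theorem 6.1]{OR}, a separate result that we neither use nor
reprove.

\section{Two by-products}

\subsection*{An explicit inequality}
Taking $a=1$ in \eqref{H0} shows that $C\ge1$. In Lemma~\ref{key} we may
take $K=\lceil(64\pi C\lambda^2)^2\rceil$. Then
$\sqrt{K+1}\le65\pi C\lambda^2$, so $1/\delta\le cC^2\lambda^3$ with
$c=2080\pi^2$. If $\|a\|>\e L(a)$, the lemma applies to $a/\|a\|$ with
$\lambda=1/\e$. This gives an inequality of the classical Ehrling type,
\[
\|a\|\le\max\{\e L(a),\ cC^2\e^{-3}\|a\|_2\}
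\qquad(a\in A,\ 0<\e\le1).
\]
If $a\ne0$ and $\sigma(a)=0$, then $0<\|a\|_2\le L(a)$ by \eqref{sob}.
The choice $\e=(\|a\|_2/L(a))^{1/4}$ then gives
\[
\|a\|\le cC^2\,\|a\|_2^{1/4}L(a)^{3/4}.
\]

\subsection*{The diagonal condition is strictly weaker}
Let $V$ be the group of nonnegative integers under binary addition
without carries, written $\oplus$, and let $G=V\times V$. Put
$\ell(0,0)=0$, and $\ell(v,w)=\max(2v,2w+1)$ otherwise. Every element is
its own inverse and $v\oplus v'\le v+v'$, so $\ell$ is a length function
with finite balls. Filter $\mathbb C[G]$ by $\ell$ and use the canonical
trace.

On a sphere of even radius $v$ is constant, and on a sphere of odd
radius $w$ is constant. So for each $n$, the elements $g\in G$ with
$P_ngP_n\ne0$ all lie on the same one of the axes $V\times0$ and
$0\times V$. Since $\ell$ is injective on each axis, at most one term of
$a_k=\sum_{\ell(g)=k}a(g)g$ contributes to $P_na_kP_n$. Thus \eqref{H0}
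holds with $C=1$.

Now let $N$ be a power of $2$, so that $U=\{0,\dots,N-1\}$ is a subgroup
of $V$ and $N\oplus2N=3N$. For $j=1,2,3$ let $h^{(j)}$ be $N^{-1/2}$
times the indicator function of $U\times\{jN\}$. This is a unit vector
supported on the sphere of radius $2jN+1$, and
$h^{(1)}*h^{(2)}=\sqrt N\,h^{(3)}$. So \eqref{H} would force
$C\ge\sqrt N$ for every such $N$, and therefore fails.

\end{document}
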